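\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,esint}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Ch}{\mathrm{Ch}}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\D}{\mathbb D}
\newcommand{\F}{\mathcal F}
\newcommand{\A}{\mathcal A}
\newcommand{\Part}{\mathcal P}
\DeclareMathOperator{\lip}{lip}

\title[Nonlocal characterizations without regularization]{Nonlocal characterizations of metric Sobolev and BV spaces without regularization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the Bourgain--Brezis--Mironescu type theorem of Di Marino and Squassina on doubling spaces with a Poincar\'e inequality. The lower bound comes from summing a two-point inequality along a curve, with no approximation or compactness argument. The same method proves the lower bound in their Nguyen type theorem.
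\end{abstract}
\maketitle

\section{Introduction}

\subsection{Overview}
The formula of Bourgain, Brezis and Mironescu \cite{BBM} recovers the Dirichlet energy from fractional seminorms: for $u\in W^{1,p}(\R^N)$,
\[
\lim_{s\nearrow1}\,(1-s)\int_{\R^N}\int_{\R^N}\frac{|u(x)-u(y)|^p}{|x-y|^{N+ps}}\,dx\,dy=K_{p,N}\int_{\R^N}|\nabla u|^p\,dx .
\]
D\'avila \cite{Dav} extended it to BV functions. For $p>1$, Nguyen \cite{Ng} obtained the same limit, as $\delta\searrow0$, by integrating $\delta^p|x-y|^{-N-p}$ over the set $\{|u(x)-u(y)|>\delta\}$; see also \cite{BN}.

On a doubling metric measure space with a Poincar\'e inequality, these identities are replaced by two-sided estimates in terms of the Cheeger energy $\Ch_p$. Munnier \cite{Mu} treated the fractional seminorms for $p>1$, using a differentiability theorem. Di Marino and Squassina \cite{DS} treated them for all $p\ge1$, and Nguyen's functionals for $p>1$.

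The harder estimate is the lower one, where a gradient has to be produced from a double integral. The simplest proofs known to us regularize $u$ and pass to the limit. In \cite{DS}, whose method is also followed in \cite{HYYZ}, the ball averages of $u$ are shown to have upper gradients up to a small scale, and a semicontinuity lemma is proved for weak limits of such gradients. Lahti, Pinamonti and Zhou \cite{LPZ}, who allow more general kernels, use a covering lemma, a Lipschitz partition of unity, discrete convolutions, and the lemmas of Mazur and Fuglede.

The purpose of this note is to show that the regularization, and everything needed to pass to the limit in it, can be omitted. We estimate the increments of $u$ itself along curves, and the result is the inequality that defines $\Ch_p(u)$.

\subsection{Main results}
Let $(X,d)$ be a complete separable metric space and let $\mu$ be a Borel measure that is finite on balls. Restricting to the support of $\mu$, we assume that all balls have positive measure. Balls are open, and $u_B=\fint_Bu\,d\mu$ is the mean of $u$ on $B$.

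\begin{definition}[Doubling]
The measure $\mu$ is \emph{doubling} if $\mu(B(x,2t))\le c_D\,\mu(B(x,t))$ for some constant $c_D$, all $x\in X$ and all $t>0$.
\end{definition}

\begin{definition}[Doubling kernel]
A measurable function $\rho$ on $X\times X$ is a \emph{doubling kernel} if, for some constant $C_\rho$ and all $x\neq y$,
\[
C_\rho^{-1}\mu(B(x,d(x,y)))\le\rho(x,y)\le C_\rho\,\mu(B(x,d(x,y))).
\]
\end{definition}

When $\Ch_p(u)<\infty$, we write $\nu_u$ for the energy measure of $u$, that is, $|\nabla u|_w^p\,\mu$ if $p>1$ and $|Du|$ if $p=1$. Its total mass is $\Ch_p(u)$; see Section \ref{sec:sob}.

\begin{definition}[Poincar\'e inequality]
The measure $\mu$ satisfies a \emph{$(1,p)$-Poincar\'e inequality} if there are $c_P>0$ and $\lambda\ge1$ such that, for all $u\in L^p(X)$ with $\Ch_p(u)<\infty$ and all balls,
\begin{equation}\label{eq:PI}
\int_{B(z,t)}|u-u_{B(z,t)}|^p\,d\mu\le c_P\,t^p\,\nu_u(B(z,\lambda t)).
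\end{equation}
\end{definition}

The hypothesis of \cite{DS} is the case $\lambda=1$. With the convention that integrands vanish on the diagonal, set
\begin{align*}
\F_s(u)&:=(1-s)\int_X\int_X\frac{|u(x)-u(y)|^p}{\rho(x,y)\,d(x,y)^{ps}}\,d\mu(y)\,d\mu(x),\\
\A_\delta(u)&:=\iint_{\{|u(x)-u(y)|>\delta\}}\frac{\delta^p}{\rho(x,y)\,d(x,y)^{p}}\,d\mu(y)\,d\mu(x).
\end{align*}

\begin{theorem}[BBM type characterization]\label{main}
Let $p\ge1$, let $\mu$ be doubling and satisfy a $(1,p)$-Poincar\'e inequality, and let $\rho$ be a doubling kernel. There are $C_L,C_U>0$, depending only on $p,c_D,C_\rho,c_P,\lambda$, such that every $u\in L^p(X)$ satisfies
\[
C_L\,\Ch_p(u)\le\liminf_{s\nearrow1}\F_s(u)\le\limsup_{s\nearrow1}\F_s(u)\le C_U\,\Ch_p(u).
\]
\end{theorem}

This is \cite[Theorem 1.4]{DS}, including the case $\Ch_p(u)=\infty$. Our proof uses only the definitions, H\"older's inequality and Tonelli's theorem. The method also gives the second theorem of that paper, in a stronger form.

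\begin{theorem}[Nguyen type characterization]\label{main2}
Under the same assumptions, and with the same dependence of the constants, every $u\in L^p(X)$ satisfies
\[
C_L\,\Ch_p(u)\le\liminf_{\delta\searrow0}\A_\delta(u)\quad\text{if }p\ge1,
\qquad
\sup_{\delta>0}\A_\delta(u)\le C_U\,\Ch_p(u)\quad\text{if }p>1.
\]
\end{theorem}

In \cite[Theorem 1.5]{DS} the lower bound is proved for the $\limsup$ and for $p>1$, and the $\liminf$ bound for $p=1$ is left as an open problem. The $\liminf$ bound for all $p\geq1$ was recently obtained by Dai, Hyt\"onen, Yang, Yuan and Zhao \cite{DHYYZ}, who use the curve characterization of Poincar\'e spaces and discrete convolutions. Our proof needs neither. Indeed, neither of our two lower bounds uses the Poincar\'e inequality.

The idea is as follows. Let $h_t(x)$ be the mean of $|u-u(x)|$ on $B(x,2t)$. By the triangle inequality, $|u(x)-u(y)|\le C(h_t(x)+h_t(y))$ whenever $d(x,y)\le t$. We cut a curve $\gamma$ into steps of length $t$, add these inequalities, and average over the position of the first cut. This gives
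\[
|u(\gamma_1)-u(\gamma_0)|\le C\Big(h_t(\gamma_0)+h_t(\gamma_1)+\int_\gamma\frac{h_t}{t}\Big).
\]
If $h_t/t$ stays bounded in $L^p$, then $h_t\to0$ in $L^p$, so the two endpoint terms disappear after integration against a plan. What remains is the definition of the Cheeger energy. For Theorem \ref{main2} we count the steps on which $u$ changes by more than $2\delta$, and bisect them.

\begin{remark}[Sources of the argument]
Summing a two-point inequality along a curve is the classical way to show that Haj\l asz gradients are weak upper gradients \cite{Sh,JSYY}. Our contribution is to use it at a single scale, keeping the endpoint terms, in place of a regularization.

The reduction to the Korevaar--Schoen energy \cite{KS} is standard; see \cite{GKS} for the dyadic expansion and \cite{KM,Ba} for the comparison of this energy with Sobolev norms. Section \ref{sec:up} is a shortened form of the computation in \cite[Lemma 3.1]{DS}. The shifted dyadic grids and the bisection in Section \ref{sec:low2} appear in \cite{GP,Pi,DHYYZ}; see \cite{DYYZ} for a related iteration. We have not simplified the upper bound in Theorem \ref{main2}. It is the argument of \cite{Ng,DS}, and it rests on the theorem of Keith and Zhong \cite{KZ}, which is used nowhere else.
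\end{remark}

\section{Preliminaries}

We fix a real-valued Borel representative of $u\in L^p(X)$, and let $q\in(1,\infty]$ be the exponent conjugate to $p$. The letters $c,C$ denote positive constants depending only on $p,c_D,C_\rho$, and in the upper bounds also on $c_P,\lambda$. We write $A\simeq B$ for $cB\le A\le CB$, and we put $\D:=\{2^k:k\in\Z\}$.

\subsection{Sobolev spaces in metric measure spaces}\label{sec:sob}
A curve is an absolutely continuous map $\gamma:[0,1]\to X$. Its length is $\ell(\gamma)$, and $\int_\gamma g$ is the integral of $g$ with respect to arc length.

\begin{definition}[$p$-plans]
A \emph{$p$-plan} is a Borel probability measure $\pi$ on curves for which there are $\kappa_\pi<\infty$ and $b_\pi\in L^q(X)$ such that, for all Borel $g\ge0$ and all $\tau\in[0,1]$,
\[
\int g(\gamma_\tau)\,d\pi(\gamma)\le\kappa_\pi\int_Xg\,d\mu,
\qquad
\int\Big(\int_\gamma g\Big)d\pi(\gamma)=\int_Xg\,b_\pi\,d\mu .
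\]
\end{definition}

It is equivalent to test only bounded continuous $g\geq0$, since these determine Borel measures that are finite on balls.

\begin{definition}[Cheeger energy]\label{def:ch}
$\Ch_p(u)$ is the least $M\in[0,\infty]$ such that
\[
\int|u(\gamma_1)-u(\gamma_0)|\,d\pi(\gamma)\le M^{1/p}\,\|b_\pi\|_q\qquad\text{for every $p$-plan }\pi .
\]
\end{definition}

This is form (b) of the definitions of $W^{1,p}$ and $BV$ in \cite[Section 2.1]{DS}. As recalled there, $\Ch_p(u)$ equals $\int_X|\nabla u|^p_w\,d\mu$ for $p>1$, where $|\nabla u|_w$ is the minimal weak upper gradient, and equals the total variation $|Du|(X)$ for $p=1$; see \cite{AGS,ADM}. Remark \ref{rem:relax} treats the definition by relaxation directly.

Let $\gamma$ be a nonconstant curve, with arc length parametrization $\bar\gamma:[0,\ell(\gamma)]\to X$. For $t>0$ and $\theta\in\R$, let $\Part_t(\theta)$ be the family of closed intervals into which the grid $\theta+t\Z$ cuts $[0,\ell(\gamma)]$. For $I=[a,b]\in\Part_t(\theta)$ put $x_I:=\bar\gamma(a)$ and $y_I:=\bar\gamma(b)$, so that $d(x_I,y_I)\le t$.

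\begin{lemma}[Sampling a curve]\label{lem:sample}
For Borel $g\ge0$ let $\Sigma_t(g,\gamma):=g(\gamma_0)+g(\gamma_1)+\frac2t\int_\gamma g$. Then, for every nonconstant curve $\gamma$ and every $p$-plan $\pi$,
\begin{gather}
\frac1t\int_0^t\sum_{I\in\Part_t(\theta)}\big(g(x_I)+g(y_I)\big)\,d\theta=\Sigma_t(g,\gamma),\label{eq:sample}\\
\int\Sigma_t(g,\gamma)\,d\pi(\gamma)\le2\big(\kappa_\pi^{1/p}\,t+\|b_\pi\|_q\big)\frac{\|g\|_p}{t}.\label{eq:plan}
\end{gather}
\end{lemma}

\begin{proof}
The sum in \eqref{eq:sample} counts each end of $[0,\ell(\gamma)]$ once and each interior grid point twice. As $\theta$ runs over $[0,t)$, the interior grid points sweep out $(0,\ell(\gamma))$ exactly once. For \eqref{eq:plan}, H\"older's inequality gives $\int g(\gamma_\tau)\,d\pi\le\kappa_\pi^{1/p}\|g\|_p$ and $\int_Xg\,b_\pi\,d\mu\le\|b_\pi\|_q\|g\|_p$.
\end{proof}

\subsection{Preliminaries on doubling spaces}
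If $d(x,y)\le t$, then $B(x,t)\subset B(y,2t)\subset B(x,4t)$. Hence, for every Borel $F\ge0$,
\begin{equation}\label{eq:balls}
\mu(B(y,2t))\le c_D^2\,\mu(B(x,t))
\qquad\text{and}\qquad
\fint_{B(x,t)}F\,d\mu\le c_D^2\fint_{B(y,2t)}F\,d\mu .
\end{equation}
Similarly, $\mu(B(w,\lambda t))\le\mu(B(z,2\lambda t))\le C\mu(B(z,t))$ for $z\in B(w,\lambda t)$. So every finite Borel measure $\nu$ satisfies
\begin{equation}\label{eq:swap}
\int_X\frac{\nu(B(z,\lambda t))}{\mu(B(z,t))}\,d\mu(z)
=\int_X\int_{B(w,\lambda t)}\frac{d\mu(z)}{\mu(B(z,t))}\,d\nu(w)\le C\,\nu(X).
\end{equation}

\begin{lemma}[Dyadic form of the kernel]\label{lem:kernel}
Let $\frac12\le a\le p$, let $x\in X$, and let $F\ge0$ be Borel with $F(x)=0$. Then
\[
\int_X\frac{F(y)}{\rho(x,y)\,d(x,y)^a}\,d\mu(y)\simeq\sum_{t\in\D}\frac1{t^a}\fint_{B(x,t)}F\,d\mu .
\]
\end{lemma}

\begin{proof}
The right-hand side is the integral of $F(y)$ against the sum of $t^{-a}/\mu(B(x,t))$ over $t\in\D$ with $t>d(x,y)$. The first term of this sum has $t\le2d(x,y)$, so by doubling it is comparable to $d(x,y)^{-a}/\rho(x,y)$. Each later term is at most $2^{-1/2}$ times the previous one.
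\end{proof}

\section{Proof of Theorem \ref{main}}

Consider the Korevaar--Schoen energy
\[
E(t):=\int_X\fint_{B(x,t)}|u(x)-u(y)|^p\,d\mu(y)\,d\mu(x).
\]
For $\frac12\le s<1$, Lemma \ref{lem:kernel} gives
\[
\F_s(u)\simeq(1-s)\sum_{t\in\D}t^{p(1-s)}\,\frac{E(t)}{t^p}.
\]
Fix $r\in\D$ and let $s\nearrow1$. By \eqref{eq:swap} with $\nu=|u|^p\mu$ and $\lambda=1$, we have $E(t)\le C\|u\|_p^p$, so the contribution of the terms with $t>r$ tends to $0$. The weights of the other terms have total mass
\[
(1-s)\sum_{t\in\D,\ t\le r}t^{p(1-s)}=\frac{(1-s)\,r^{p(1-s)}}{1-2^{-p(1-s)}}\longrightarrow\frac1{p\log2}.
\]
Since $r$ is arbitrary,
\begin{equation}\label{eq:reduce}
c\,\liminf_{t\searrow0}\frac{E(t)}{t^p}\le\liminf_{s\nearrow1}\F_s(u)\le\limsup_{s\nearrow1}\F_s(u)\le C\,\sup_{t>0}\frac{E(t)}{t^p}.
\end{equation}
It remains to compare the two ends of \eqref{eq:reduce} with $\Ch_p(u)$.

\subsection{Upper bound of Theorem \ref{main}}\label{sec:up}
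We may assume $\Ch_p(u)<\infty$. Insert in $E(t)$ an average over a third point $z\in B(x,t)$, on which the integrand does not depend. Both $x$ and $y$ then lie in $B_z:=B(z,2t)$, and $\mu(B_z)\le c_D^2\,\mu(B(x,t))$ by \eqref{eq:balls}. Integrating in $z$ last, we get
\[
E(t)\le c_D^4\int_X\fint_{B_z}\fint_{B_z}|u(x)-u(y)|^p\,d\mu(y)\,d\mu(x)\,d\mu(z)
\le2^pc_D^4\int_X\fint_{B_z}|u-u_{B_z}|^p\,d\mu\,d\mu(z).
\]
By \eqref{eq:PI} and \eqref{eq:swap}, this is at most $Ct^p\nu_u(X)=Ct^p\,\Ch_p(u)$. \qed

\subsection{Lower bound of Theorem \ref{main}}
We may assume $L:=\liminf_{t\searrow0}E(t)/t^p<\infty$. The Borel function
\[
h_t(x):=\fint_{B(x,2t)}|u(x)-u(z)|\,d\mu(z)
\]
satisfies $\|h_t\|_p^p\le E(2t)$ by H\"older's inequality. Let $d(x,y)\le t$. Averaging the inequality $|u(x)-u(y)|\le|u(x)-u(z)|+|u(y)-u(z)|$ over $z\in B(x,t)$ and using \eqref{eq:balls}, we find
\[
|u(x)-u(y)|\le c_D^2\big(h_t(x)+h_t(y)\big).
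\]
There is no exceptional set here, so we may apply this to the pairs $x_I,y_I$ on any curve $\gamma$. Summing over $I\in\Part_t(\theta)$ and averaging in $\theta$ by \eqref{eq:sample} gives
\[
|u(\gamma_1)-u(\gamma_0)|\le c_D^2\,\Sigma_t(h_t,\gamma),
\]
which is trivially true for constant curves too. By \eqref{eq:plan}, every $p$-plan $\pi$ satisfies
\[
\int|u(\gamma_1)-u(\gamma_0)|\,d\pi\le4c_D^2\big(\kappa_\pi^{1/p}\,t+\|b_\pi\|_q\big)\Big(\frac{E(2t)}{(2t)^p}\Big)^{1/p}.
\]
The lower limit of the right-hand side as $t\searrow0$ is $4c_D^2L^{1/p}\|b_\pi\|_q$. By Definition \ref{def:ch}, $\Ch_p(u)\le(4c_D^2)^pL$. Together with \eqref{eq:reduce}, this completes the proof of Theorem \ref{main}. \qed

\begin{remark}\label{rem:relax}
The theorem does not depend on the equivalence between the various definitions of $\Ch_p$. Suppose that $\Ch_p$ is instead defined as the $L^p$-relaxation of $\int_X(\lip v)^p\,d\mu$ over locally Lipschitz $v$, where $\lip v$ is the pointwise Lipschitz constant. The upper bound is unchanged, and the lower bound follows from the same $h_t$ and a standard kernel. Put
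\[
k(x,y):=(t-d(x,y))_+,\qquad w(x):=\int_Xk(x,\cdot)\,d\mu,\qquad v_t(x):=\frac1{w(x)}\int_Xk(x,\cdot)\,u\,d\mu .
\]
Since $w(x)\ge ct\,\mu(B(x,2t))$, the function $v_t$ is locally Lipschitz and $|v_t-u|\le Ch_t$. For $d(x,x')<t$,
\[
w(x')\,|v_t(x')-v_t(x)|=\Big|\int_X\big(k(x',\cdot)-k(x,\cdot)\big)\big(u-v_t(x)\big)\,d\mu\Big|\le d(x,x')\int_{B(x,2t)}|u-v_t(x)|\,d\mu ,
\]
so $\lip v_t\le Ch_t/t$. Thus, along a sequence $t\searrow0$, we have $v_t\to u$ in $L^p$ and $\limsup\|\lip v_t\|_p^p\le CL$.
\end{remark}

\section{Proof of Theorem \ref{main2}}

\subsection{Upper bound of Theorem \ref{main2}}
We quote the following known result.

\begin{proposition}[Haj\l asz inequality \cite{KZ,HK}]\label{prop:H}
Let $p>1$, let $X$ be complete, and let $\mu$ be doubling and satisfy a $(1,p)$-Poincar\'e inequality. If $u\in L^p(X)$ and $\Ch_p(u)<\infty$, there is $g\ge0$ with $\|g\|_p^p\le C\,\Ch_p(u)$ such that
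\[
|u(x)-u(y)|\le d(x,y)\big(g(x)+g(y)\big)\qquad\text{for all $x,y$ outside a null set.}
\]
\end{proposition}

Indeed, by \cite[Theorem 1.0.1]{KZ} the Poincar\'e inequality holds with some exponent $\bar p<p$. By \cite[Theorem 3.2]{HK} one can then take $g=C\,(\mathcal M|\nabla u|_w^{\bar p})^{1/\bar p}$, where the maximal operator $\mathcal M$ is bounded on $L^{p/\bar p}$.

We may assume $\Ch_p(u)<\infty$. Put $r:=\delta/(2g)$, with $r=\infty$ where $g=0$. For almost every pair, $|u(x)-u(y)|>\delta$ forces $d(x,y)>r(x)$ or $d(x,y)>r(y)$. Since $\rho(x,y)\simeq\rho(y,x)$ by doubling, Lemma \ref{lem:kernel} gives
\[
\A_\delta(u)\le C\int_X\int_{\{d(x,y)>r(x)\}}\frac{\delta^p\,d\mu(y)}{\rho(x,y)\,d(x,y)^p}\,d\mu(x)
\le C\int_X\sum_{t\in\D,\ t>r(x)}\frac{\delta^p}{t^p}\,d\mu(x)\le C\|g\|_p^p ,
\]
and the upper bound follows. \qed

\subsection{Lower bound of Theorem \ref{main2}}\label{sec:low2}
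We may assume $L:=\liminf_{\delta\searrow0}\A_\delta(u)<\infty$. In this subsection $t$ ranges over $\D$. Fix $\delta>0$ and set
\[
m_t(x):=\frac{\mu(\{z\in B(x,2t):|u(x)-u(z)|>\delta\})}{\mu(B(x,2t))},\qquad
G:=\delta\sum_{t}\frac{m_t}{t},\qquad S:=\sum_t\frac{m_t}{t^p}.
\]
Since $m_t\le1$, splitting the sum at any $r>0$ gives $G/\delta\le2/r+r^{p-1}S$. The choice $r=S^{-1/p}$ yields $G\le3\delta S^{1/p}$, which is also clear if $S$ is $0$ or $\infty$. So, by Lemma \ref{lem:kernel},
\begin{equation}\label{eq:G}
\|G\|_p^p\le3^p\delta^p\int_XS\,d\mu\le C\,\A_\delta(u).
\end{equation}

Fix $T\in\D$ and a nonconstant curve $\gamma$. Call $I\in\Part_t(\theta)$ \emph{bad} if $|u(x_I)-u(y_I)|>2\delta$, and let $N_t(\theta)$ be the number of bad intervals in $\Part_t(\theta)$. We claim that
\begin{equation}\label{eq:bisect}
|u(\gamma_1)-u(\gamma_0)|\le2\delta\Big(\frac{\ell(\gamma)}T+2+\sum_{t\le T}N_t(\theta)\Big).
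\end{equation}
We may assume that the sum is finite. Start from $\Part_T(\theta)$, which has at most $\ell(\gamma)/T+2$ intervals. Whenever the current partition contains a bad interval of $\Part_t(\theta)$, replace it by the one or two intervals of $\Part_{t/2}(\theta)$ inside it. There are at most $\sum_{t\le T}N_t(\theta)$ replacements, and each adds at most one interval. The final partition has no bad interval, so \eqref{eq:bisect} follows from the triangle inequality.

If $I\in\Part_t(\theta)$ is bad, then every value $u(z)$ differs by more than $\delta$ from $u(x_I)$ or from $u(y_I)$. Averaging over $z\in B(x_I,t)$ and using \eqref{eq:balls}, we get $1\le c_D^2\,(m_t(x_I)+m_t(y_I))$. By \eqref{eq:sample}, the mean of the $t$-periodic function $N_t$ is therefore at most $c_D^2\,\Sigma_t(m_t,\gamma)$. Moreover
\[
\delta\sum_{t\le T}\Sigma_t(m_t,\gamma)\le T\,\Sigma_T(G,\gamma),
\]
because $\delta\sum_{t\le T}m_t\le TG$. Averaging \eqref{eq:bisect} over $\theta\in[0,T)$ thus gives
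\[
\Big(|u(\gamma_1)-u(\gamma_0)|-2\delta\Big(\frac{\ell(\gamma)}T+2\Big)\Big)_+\le2c_D^2\,T\,\Sigma_T(G,\gamma),
\]
and this also holds for constant curves.

Now integrate against a $p$-plan $\pi$, using \eqref{eq:plan} and \eqref{eq:G}, and let $\delta\searrow0$ along a sequence on which $\A_\delta(u)\to L$. Fatou's lemma gives
\[
\int|u(\gamma_1)-u(\gamma_0)|\,d\pi\le C\big(\kappa_\pi^{1/p}\,T+\|b_\pi\|_q\big)L^{1/p}.
\]
Letting $T\searrow0$, we conclude from Definition \ref{def:ch} that $\Ch_p(u)\le CL$. \qed

\end{document}
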